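\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\I}{\mathbf{1}}
\newcommand{\te}[1]{\mathrm{e}^{#1}}
\newcommand{\td}{\mathrm{d}}
\newcommand{\ti}{\mathrm{i}}
\newcommand{\WH}{\widehat}
\newcommand{\ovl}{\overline}
\newcommand{\ve}{\varepsilon}

\newtheorem{Thm}{Theorem}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{As}{Assumption}

\numberwithin{equation}{section}

\begin{document}

\title[Undershoots and overshoots of reflected processes]{Buffer-overflows: a short proof of the joint limit laws of undershoots and overshoots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $Y$ be a L\'evy process reflected at its infimum. Mijatovi\'c and Pistorius found the joint limit law of the undershoot and overshoot of $Y$ at a high level, under Cram\'er's condition and under positive drift. We prove both theorems, with the original hypotheses, by one short argument. The reflection is switched off at an independent exponential time, and the Markov property is applied at two stopping times. This replaces the It\^o excursion measure of $Y$ and all the asymptotic estimates for it. The only asymptotic results needed are the classical theorems of Cram\'er--Lundberg and Blackwell for random walks.
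\end{abstract}

\maketitle

\section{Introduction}

In an M/G/1 queue, work arrives as a compound Poisson process and is removed at unit rate. If $X$ is the net input, the workload of an initially empty system is
\begin{equation}\label{eq:refl}
Y(t)=X(t)-X_*(t),\qquad X_*(t)\doteq\inf_{0\le s\le t}X(s).
\end{equation}
The same formula defines a queue driven by an arbitrary L\'evy process $X$ (see~\cite{Asmussen}). A buffer of capacity $x$ overflows when $Y$ first exceeds $x$. The undershoot $z(x)$ is then the space that was still free, and the overshoot $Z(x)$ is the work that does not fit.

The main theorem of Mijatovi\'c and Pistorius~\cite{MP} (Theorem~\ref{thm:C} below) says that under Cram\'er's condition this pair has a limit law as $x\to\infty$, with
\begin{equation}\label{eq:law}
P[z(\infty)\in\td u,\ Z(\infty)\in\td v]=\frac{\gamma}{\phi(0)}\,\WH V_\gamma(u)\,\nu(u+\td v)\,\td u,\qquad u,v>0.
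\end{equation}
The notation is explained in Section~\ref{sec:main}. A companion result (Theorem~\ref{thm:P}) covers the unstable queue. Our purpose is to give a simpler proof of both.

The proof of~\eqref{eq:law} in~\cite{MP} works under the It\^o excursion measure of $Y$. It uses the Doney--Maller estimate~\cite{DM} for the height of an excursion, two further asymptotic relations for the excursion measure and a two-sided Cram\'er estimate, the last three taken from~\cite{MP2}. These are combined in an iterated limit, over $x$ and then over an auxiliary level. The Doney--Maller estimate is itself delicate: Doney and Griffin~\cite{DG} found a gap in its proof and supplied a new one.

None of these results is used here. We switch the reflection off at an independent exponential time $\Theta$. The resulting process agrees with $Y$ until it first becomes negative, and at that time, $S$, the queue is empty and starts afresh. After $\Theta$, and hence also after $S$, the process moves like $X$. Splitting one first-passage probability at each of these two times therefore expresses an overflow during the cycle $[0,S)$ in terms of $X$. The answer contains a constant that we never have to evaluate, because it cancels in a ratio. The limit law for $X$ itself is then read off from Cram\'er's estimate by dominated convergence, with no change of measure and no check of direct Riemann integrability.

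The closest earlier argument is due to Iglehart~\cite{Iglehart}, who obtained the tail of the cycle maximum of a random walk by splitting the path at the end of the first busy cycle. A reflected L\'evy process need not have a first busy cycle. Iglehart's argument is adapted to this situation in~\cite{DM,DG} by means of local time and of excursions higher than some $\delta>0$, and it is remarked in~\cite{DM} that the hard part is to identify the constant. Our contribution is the switched-off process, for which Iglehart's argument works directly, whatever the small-time behaviour of $X$, and carries the undershoot and overshoot with it. The limit law for $X$ is known (see~\cite[Lemma~1]{MP}, and~\cite{GMS,Griffin} for related results), but we prove it again in full.

Section~\ref{sec:main} states the theorems and Section~\ref{sec:proofs} proves them. Appendix~\ref{app} deduces the standard estimates of Lemma~\ref{lem:classical} from their random walk versions.

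\section{Joint limiting distributions}\label{sec:main}

Let $X$ be a L\'evy process with $X(0)=0$ and L\'evy measure $\nu$. Put $\ovl\nu(a)\doteq\nu((a,\infty))$ and $X^*(t)\doteq\sup_{0\le s\le t}X(s)$, and let $Y$ be as in~\eqref{eq:refl}. For $x>0$ and $u,v\ge0$ set
\begin{gather*}
\tau(x)\doteq\inf\{t\ge0:Y(t)>x\},\qquad z(x)\doteq x-Y(\tau(x)-),\qquad Z(x)\doteq Y(\tau(x))-x,\\
\Psi_x(u,v)\doteq P(z(x)>u,\ Z(x)>v).
\end{gather*}
In both theorems below $P(X(1)>0)>0$. Hence almost surely some increment of $X$ exceeds $x$, and $\tau(x)<\infty$.

Write $H$ for the (possibly killed) ascending ladder-height process of $X$, $\phi$ for its Laplace exponent and $V(\td y)=\int_0^\infty P(H(t)\in\td y)\,\td t$ for its renewal measure, whose Laplace transform is $1/\phi$. We abbreviate $V(a)\doteq V([0,a])$, which is zero for $a<0$. The corresponding objects for $-X$ are $\WH\phi$ and $\WH V$. As in~\cite{MP}, the local times are normalised so that
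\begin{equation}\label{eq:norm}
\Xi(\theta)\doteq-\log E[\te{\ti\theta X(1)}]=\phi(-\ti\theta)\,\WH\phi(\ti\theta),\qquad\theta\in\RR.
\end{equation}
A law is \emph{non-lattice} if it is not carried by $h\mathbb Z$ for any $h>0$.

\begin{Thm}[{\cite[Theorem~1]{MP}}]\label{thm:P}
If $X(1)$ is non-lattice and integrable, with $E[X(1)]>0$, then $\phi'(0)\in(0,\infty)$ and
\[
\lim_{x\to\infty}\Psi_x(u,v)=\frac1{\phi'(0)}\int_u^\infty\ovl\nu(v+z)\,\WH V(z)\,\td z,\qquad u,v\ge0.
\]
\end{Thm}

The main theorem concerns the stable queue.

\begin{As}\label{C}
The variable $X(1)$ is non-lattice and integrable, and some $\gamma\in(0,\infty)$ satisfies $E[\te{\gamma X(1)}]=1$ and $E[|X(1)|\te{\gamma X(1)}]<\infty$.
\end{As}

\begin{Thm}[{\cite[Theorem~2]{MP}}]\label{thm:C}
Under As.~\ref{C} we have $\phi(0)\in(0,\infty)$ and
\[
\lim_{x\to\infty}\Psi_x(u,v)=\frac\gamma{\phi(0)}\int_u^\infty\ovl\nu(v+z)\,\WH V_\gamma(z)\,\td z,\qquad u,v\ge0,
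\]
where $\WH V_\gamma(z)\doteq\int_{[0,z]}\te{\gamma(z-y)}\,\WH V(\td y)$.
\end{Thm}

\noindent{\bf Remarks.} (i) No regularity of $X$ is assumed. It may be compound Poisson or have unbounded variation, and it may creep upwards.

\noindent(ii) In both cases $(z(x),Z(x))$ converges weakly on $\RR_+^2$, and any mass of the limit outside the open quadrant sits at the origin. See the remark at the end of Section~\ref{sec:proofs}.

\section{Proofs}\label{sec:proofs}

\subsection{Setting}
We prove the two theorems together by putting $\gamma\doteq0$ in the setting of Theorem~\ref{thm:P}. Note that $\WH V_0=\WH V$, and that $E[\te{\gamma X(t)}]=1$ in both cases. Let $\Theta$ be exponential with mean one and independent of $X$. We use the usual augmentation $\{\mathcal F(t)\}$ of the filtration $\sigma(\Theta,X(s):s\le t)$, in which $X$ is still a L\'evy process.

We use the Wiener--Hopf factorisation in the following form (\cite[Ch.~VI]{Bertoin}, \cite[Ch.~6]{Kyprianou}): for $q>0$ and $\alpha,\beta\ge0$,
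\begin{equation}\label{eq:WH}
\int_0^\infty\te{-qt}E\big[\te{-\alpha X^*(t)-\beta(X^*(t)-X(t))}\big]\td t=\frac1{\kappa(q,\alpha)\,\WH\kappa(q,\beta)}.
\end{equation}
Here $\kappa$ and $\WH\kappa$ are the bivariate ladder exponents, with $\kappa(0,\cdot)=\phi$ and $\WH\kappa(0,\cdot)=\WH\phi$.\footnote{For compound Poisson $X$, one ladder process is taken weak and the other strict. The choice changes $\phi$ and $\WH\phi$ only by constant factors, and by~\eqref{eq:norm} it does not affect the theorems.} Letting $q\downarrow0$ and inverting the Laplace transforms gives
\begin{equation}\label{eq:occ}
\int_0^\infty P\big(X^*(t)\in\td r,\ X^*(t)-X(t)\in\td y\big)\,\td t=V(\td r)\,\WH V(\td y).
\end{equation}
Taking $q=1$ shows that $X^*(\Theta)$ and $X^*(\Theta)-X(\Theta)$ are independent. Since $E[\te{\gamma X(\Theta)}]=1$, and $Y(\Theta)$ has the law of $X^*(\Theta)$ by time reversal,
\begin{equation}\label{eq:moment}
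E[\te{\gamma Y(\Theta)}]=E[\te{\gamma X^*(\Theta)}]=1/E[\te{-\gamma(X^*(\Theta)-X(\Theta))}]<\infty.
\end{equation}

Let $T(x)\doteq\inf\{t\ge0:X(t)>x\}$, and let $m(\td s)\doteq\te{\gamma s}\,\td s$ on $\RR$.

\begin{Lemma}\label{lem:classical}
We have $P(T(x)<\infty)\le\te{-\gamma x}$ for $x\ge0$. There are $C,c\in(0,\infty)$ such that, for every bounded interval $I\subset\RR$,
\begin{equation}\label{eq:classical}
\te{\gamma x}P(T(x)<\infty)\to C,\qquad\te{\gamma x}V(x-I)\to c\,m(I)\qquad\text{as }x\to\infty.
\end{equation}
If $\gamma>0$, then $\phi(0)\in(0,\infty)$ and $c/C=\gamma/\phi(0)$. If $\gamma=0$, then $\phi'(0)\in(0,\infty)$ and $c/C=1/\phi'(0)$.
\end{Lemma}

For $\gamma>0$ this is Cram\'er's estimate~\cite{BD}, and for $\gamma=0$ it is Blackwell's theorem. Appendix~\ref{app} verifies it under our exact hypotheses.

\subsection{Undershoots and overshoots of $X$}
On $\{T(x)<\infty\}$ put $k(x)\doteq x-X(T(x)-)$ and $K(x)\doteq X(T(x))-x$, with $X(0-)\doteq0$. Define
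\[
\Phi_x(u,v)\doteq P(T(x)<\infty,\ k(x)>u,\ K(x)>v),\qquad J(u,v)\doteq\int_u^\infty\ovl\nu(v+z)\,\WH V_\gamma(z)\,\td z.
\]
The processes $H$ and $X$ have the same overshoots. Hence the strong Markov property of $H$ at its passage over $b$ gives
\begin{equation}\label{eq:V}
V((b,b+a])=E\big[V(a-K(b))\,\I_{\{T(b)<\infty\}}\big],\qquad a,b>0.
\end{equation}

\begin{Lemma}\label{lem:X}
For all $u,v\ge0$, $\lim_{x\to\infty}\te{\gamma x}\Phi_x(u,v)=c\,J(u,v)$.
\end{Lemma}

\begin{proof}
As in~\cite[Appendix~A]{MP} (see also~\cite{DK}), we start from the compensation formula. The event defining $\Phi_x(u,v)$ occurs if and only if there is a time $t$, necessarily unique, with $X^*(t-)\le x$ and $u<x-X(t-)<\Delta X(t)-v$. Thus
\[
\Phi_x(u,v)=\int_{(0,\infty)}\nu(\td w)\int_0^\infty P\big(X^*(t)\le x,\ u<x-X(t)<w-v\big)\,\td t.
\]
Let $\mu$ be the measure $\WH V(\td y)\,\nu(\td w)$ on $\{0\le y<w\}$. To each point $(y,w)$ attach the number $a\doteq w-y$ and the interval
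\[
I\doteq\{s\ge0:u<s+y<w-v\}\subset[0,a-v).
\]
Then
\begin{equation}\label{eq:mix}
\Phi_x(u,v)=\int V(x-I)\,\td\mu,\qquad J(u,v)=\int m(I)\,\td\mu.
\end{equation}
The first identity is~\eqref{eq:occ} with $r=x-s$, and the second is Fubini's theorem with $z=s+y$. In view of~\eqref{eq:classical}, we only have to pass to the limit under the integral sign.

Fatou's lemma gives
\begin{equation}\label{eq:Fatou}
c\,J(u,v)\le\liminf_{x\to\infty}\te{\gamma x}\Phi_x(u,v)\le1.
\end{equation}
In particular $\int m([0,a])\,\td\mu=J(0,0)<\infty$. Next, $V((x-a,x])\le\te{-\gamma(x-a)}V(a)$: this is trivial for $x\le a$, and follows from~\eqref{eq:V} and Lemma~\ref{lem:classical} for $x>a$. Therefore
\[
\te{\gamma x}V(x-I)\le\I_{\{a>v\}}\,\rho(a)\,m([0,a]),\qquad\text{where}\quad\rho(a)\doteq\frac{V(a)}{\int_0^a\te{-\gamma s}\,\td s}.
\]
So dominated convergence proves the lemma whenever $\rho$ is bounded on $(v,\infty)$. This always holds for $v>0$, because the function $V$ is bounded by $1/\phi(0)$ if $\gamma>0$ and is subadditive if $\gamma=0$.

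There remains the case where $v=0$ and $\rho$ is unbounded near zero, that is, $\liminf_{\ve\downarrow0}\ve/V(\ve)=0$. By~\eqref{eq:V},
\begin{equation}\label{eq:small}
\Phi_x(u,0)-\Phi_x(u,\ve)\le P(T(x)<\infty,\ K(x)\le\ve)\le\frac{V((x,x+2\ve])}{V(\ve)}.
\end{equation}
The case $v=\ve$ and~\eqref{eq:classical} now yield $\limsup_{x\to\infty}\te{\gamma x}\Phi_x(u,0)\le c\,J(u,0)+2c\,\ve/V(\ve)$. The last term can be made arbitrarily small, and~\eqref{eq:Fatou} is the matching lower bound.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:P} and~\ref{thm:C}}
Switch the reflection off at time $\Theta$ by setting
\[
W(t)\doteq X(t)-X_*(t\wedge\Theta),\qquad S\doteq\inf\{t\ge0:W(t)<0\}\in[\Theta,\infty].
\]
Then $W\le Y$, $W(\Theta)=Y(\Theta)$, and after $\Theta$ the process $W$ has the increments of $X$. The infimum $X_*$ is constant on $[\Theta,S)$, and $X(S)\le X_*(\Theta)$ if $S<\infty$, by right-continuity. Consequently
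\begin{equation}\label{eq:W}
W=Y\ \text{ on }[0,S),\qquad W(S)\le0=Y(S)\ \text{ if }S<\infty.
\end{equation}
In particular $\tau(x)\ne S$. For a Borel set $B\subset\RR_+^2$ write
\[
A_x\doteq\{(z(x),Z(x))\in B\},\qquad f_B(x)\doteq P\big(T(x)<\infty,\ (k(x),K(x))\in B\big).
\]
The next two lemmas reduce the problem to the cycle $[0,S)$, and then to $X$.

\begin{Lemma}\label{lem:cond}
For every $x>0$ we have $P(A_x)\,P(\tau(x)<S)=P(A_x,\ \tau(x)<S)$.
\end{Lemma}

\begin{proof}
On $\{S<\tau(x)\}$ the process $Y$ restarts from zero at time $S$ without having exceeded $x$. So $P(A_x,\ S<\tau(x))=P(A_x)\,P(S<\tau(x))$. Subtract this from $P(A_x)$.
\end{proof}

\begin{Lemma}\label{lem:cycle}
The constant $D\doteq E[\te{\gamma Y(\Theta)}]-E[\te{\gamma W(S)}\I_{\{S<\infty\}}]$ lies in $(0,\infty)$. If $\te{\gamma x}f_B(x)\to c_B$ as $x\to\infty$, then
\[
\te{\gamma x}P(A_x,\ \tau(x)<S)\to c_B\,D.
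\]
\end{Lemma}

\begin{proof}
By~\eqref{eq:moment} and~\eqref{eq:W}, $D$ is finite. If $\gamma>0$, the first expectation exceeds one, since $Y(\Theta)$ is non-negative and not almost surely zero, while the second is at most one. If $\gamma=0$, then $D=P(S=\infty)=P(X_*(\Theta)=X_*(\infty))$. This is positive, because $X_*$ is eventually constant and $\Theta$ is unbounded and independent of $X$.

Write $\tau=\tau(x)$. Let $G_x$ be the event that $W$ exceeds $x$ and that its undershoot and overshoot at first passage form a point of $B$. Let $R$ be either of the stopping times $\Theta$ and $S$. On $\{\tau\le R\}$ we have $\tau<S$, so there $G_x$ coincides with $A_x$ by~\eqref{eq:W}. On $\{R<\tau\}$ the process $W\le Y$ can pass $x$ only after time $R$, from which time on it has the increments of $X$. The strong Markov property gives
\begin{equation}\label{eq:split}
P(G_x)=P(A_x,\ \tau\le R)+E\big[f_B(x-W(R))\,\I_{\{R<\tau\}}\big],\qquad R\in\{\Theta,S\}.
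\end{equation}
By Lemma~\ref{lem:classical}, $\te{\gamma x}$ times the last integrand is at most $\te{\gamma W(R)}\I_{\{R<\infty\}}$, which is integrable for both choices of $R$. Since $\tau(x)\uparrow\infty$ as $x\to\infty$, dominated convergence gives
\begin{equation}\label{eq:dom}
\te{\gamma x}E\big[f_B(x-W(R))\,\I_{\{R<\tau\}}\big]\to c_B\,E\big[\te{\gamma W(R)}\I_{\{R<\infty\}}\big].
\end{equation}

Overflow by time $\Theta$ is negligible. Indeed, on $\{\tau\le\Theta\}$ we have $Y(\Theta)\ge x+X(\Theta)-X(\tau)$ and $E[\te{\gamma(X(\Theta)-X(\tau))}\,|\,\mathcal F(\tau)]=1$. Hence, by~\eqref{eq:moment},
\begin{equation}\label{eq:early}
\te{\gamma x}P(\tau\le\Theta)\le E\big[\te{\gamma Y(\Theta)}\I_{\{\tau\le\Theta\}}\big]\to0.
\end{equation}
Now equate the two expressions for $P(G_x)$ in~\eqref{eq:split}, multiply by $\te{\gamma x}$, and apply~\eqref{eq:dom} and~\eqref{eq:early}.
\end{proof}

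\begin{proof}[Proof of Theorems~\ref{thm:P} and~\ref{thm:C}]
Lemma~\ref{lem:cycle} applies to $B=\RR_+^2$ with $c_B=C$, by Lemma~\ref{lem:classical}. It applies to $B=(u,\infty)\times(v,\infty)$ with $c_B=c\,J(u,v)$, by Lemma~\ref{lem:X}. So Lemma~\ref{lem:cond} gives
\[
\Psi_x(u,v)=\frac{\te{\gamma x}P(z(x)>u,\ Z(x)>v,\ \tau(x)<S)}{\te{\gamma x}P(\tau(x)<S)}\longrightarrow\frac{c\,J(u,v)\,D}{C\,D}=\frac cC\,J(u,v).
\]
Lemma~\ref{lem:classical} supplies the value of $c/C$ and the assertions about $\phi(0)$ and $\phi'(0)$.
\end{proof}

\noindent{\bf Remark.} To pass from the theorems to weak convergence on $\RR_+^2$, we check that no mass remains on the axes away from the origin. The computation behind~\eqref{eq:mix} gives, for $v>0$,
\[
f_{\{0\}\times(v,\infty)}(x)=V(\{x\})\,\WH V(\{0\})\,\ovl\nu(v),\qquad f_{(0,\infty)\times\{0\}}(x)\le\int V(\{x-a\})\,\td\mu.
\]
The first probability is $o(\te{-\gamma x})$ by~\eqref{eq:classical}. If $\rho$ is bounded, then $V$ has no atoms by~\eqref{eq:V}, and the second probability is zero. Otherwise it is $o(\te{-\gamma x})$ by the last inequality in~\eqref{eq:small}. By Lemmas~\ref{lem:cond} and~\ref{lem:cycle}, $P(A_x)\to0$ for both sets. Hence $P(z(x)>u)\to(c/C)J(u,0)$ and $P(Z(x)>v)\to(c/C)J(0,v)$ for $u,v>0$. Together with the theorems, this gives convergence of the joint distribution functions to the limit described in Remark~(ii) of Section~\ref{sec:main}.

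\appendix
\section{Proof of Lemma~\ref{lem:classical}}\label{app}

We quote two classical theorems.

\smallskip
\noindent\emph{Cram\'er--Lundberg} (\cite[\S XII.5]{Feller}, \cite[\S XIII.5]{Asmussen}). Let $M$ be the overall maximum of a random walk started at zero. Suppose that its step $\xi$ is non-lattice and integrable, and that $E[\te{\gamma\xi}]=1$ and $E[|\xi|\te{\gamma\xi}]<\infty$ for some $\gamma>0$. Then $\te{\gamma x}P(M>x)$ is at most one for all $x\in\RR$ and has a positive limit as $x\to\infty$.

\smallskip
\noindent\emph{Blackwell} (\cite[\S XI.1]{Feller}). If $F$ is a non-lattice law on $\RR_+$ with finite mean $\ell$, then $\sum_{n\ge1}F^{*n}(x-I)\to|I|/\ell$ as $x\to\infty$, for every bounded interval $I$.

\smallskip
A law is non-lattice if and only if its characteristic function differs from one at every $\theta\ne0$. In particular $\Xi(\theta)\ne0$ for $\theta\ne0$. The bound $P(T(x)<\infty)\le\te{-\gamma x}$ is the maximal inequality for the martingale $\te{\gamma X}$.

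\smallskip
\noindent(i) \emph{The case $\gamma>0$.} We use a device of Doney~\cite{Doney}. Cut the path of $X$ at the points of an independent Poisson process of rate one. Let $\xi_n^+$ be the rise of the $n$th piece from its start to its supremum, and $\xi_n^-$ the fall from the supremum to its end. By~\eqref{eq:WH} all these variables are independent, and
\[
X^*(\infty)=\xi_1^++M,\qquad M\doteq\sup_{n\ge0}\sum_{j=1}^n(\xi_{j+1}^+-\xi_j^-).
\]
Thus $M$ is independent of $\xi_1^+$ and is the maximum of a random walk with steps distributed as $X(\Theta)$. This step is integrable, and it is non-lattice because its characteristic function is $1/(1+\Xi)$. Differentiating $E[\te{\theta X(t)}]=E[\te{\theta X(1)}]^t$ and letting $\theta\uparrow\gamma$ gives $E[X(t)\te{\gamma X(t)}]=tE[X(1)\te{\gamma X(1)}]$. As $s\mapsto s\te{\gamma s}$ is bounded below, $E[|X(\Theta)|\te{\gamma X(\Theta)}]<\infty$.

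The Cram\'er--Lundberg theorem therefore applies to $g(x)\doteq\te{\gamma x}P(M>x)$. By~\eqref{eq:moment} and dominated convergence,
\[
\te{\gamma x}P(T(x)<\infty)=E\big[\te{\gamma\xi_1^+}g(x-\xi_1^+)\big]\to g(\infty)\,E[\te{\gamma X^*(\Theta)}]\doteq C\in(0,\infty).
\]
Since $X^*(\infty)$ is finite, $H$ is killed at a rate $\phi(0)\in(0,\infty)$, and its terminal value $X^*(\infty)$ has law $\phi(0)V$. For $I=[a,b)$ it follows that
\[
\te{\gamma x}V(x-I)=\frac{\te{\gamma x}}{\phi(0)}P\big(x-b<X^*(\infty)\le x-a\big)\to\frac{C(\te{\gamma b}-\te{\gamma a})}{\phi(0)}=\frac{C\gamma}{\phi(0)}\,m(I).
\]
Any other bounded interval can be squeezed between intervals of this form.

\smallskip
\noindent(ii) \emph{The case $\gamma=0$.} Here $X$ drifts to $+\infty$, so $C=1$ and $\phi(0)=0<\WH\phi(0)$. By~\eqref{eq:norm}, $\phi(-\ti\theta)/(-\ti\theta)\to\ell\doteq E[X(1)]/\WH\phi(0)$ as $\theta\to0$. Hence $H(t)/t\to\ell$ in probability, and the strong law for the subordinator $H$ gives $\phi'(0)=E[H(1)]=\ell\in(0,\infty)$. The law $F$ of $H(\Theta)$ has Laplace transform $1/(1+\phi)$. So it has mean $\ell$ and satisfies $\sum_{n\ge1}F^{*n}=V$. It is non-lattice, because $\phi(-\ti\theta)\ne0$ for $\theta\ne0$ by~\eqref{eq:norm}. Blackwell's theorem gives~\eqref{eq:classical} with $c=1/\phi'(0)$.\qed

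\end{document}
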